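# A Flipped SO(10) GUT Model with Complete Multiplets and the Missing Partner Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the missing partner mechanism of flipped SU(5) can be embedded in four-dimensional supersymmetric SO(10) with complete multiplets and no tuning. The reason is that the **126** contains a flipped $\bar 5$ but no 5. In our model the most general superpotential allowed by an anomalous U(1) and matter parity leaves exactly the MSSM fields massless, to all orders. It generates no dimension-five proton decay, and it can reproduce all fermion masses and mixings with a single **10**. We also prove that no number of **1**, **10**, **16**, $\overline{\bf 16}$, **45** and **54** multiplets, with any non-R Abelian symmetry, can split doublets from triplets in a flipped vacuum without tuning.

## Introduction

In flipped $SU(5)\otimes U(1)$ [1] the colour triplets of the electroweak Higgs multiplets become heavy by pairing with triplets in the $10+\overline{10}$ that breaks the group. The doublets have no such partners, and Higgsino exchange does not make the proton decay. To unify the gauge couplings one would like to embed this scheme in SO(10). But the 10 then grows into a **16**, which contains the partner that was missing.

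Ranfone and Valle [2] built a flipped SO(10) model with one light doublet pair and non-trivial quark mixing. They used two **10**'s and two ${\bf 16}+\overline{\bf 16}$ pairs, and assumed one pair to be incomplete. The assumption is essential. If that pair is completed, their doublet and triplet mass matrices both take the form $\left(\begin{smallmatrix}0&B\\ C&m\end{smallmatrix}\right)$ with the same square blocks $B$ and $C$, and so have equal determinants.

Barr and Dorsner [3] and Maekawa and Yamashita [4] later argued that the mechanism cannot work in four-dimensional SO(10). The former turned to five dimensions, and the latter to a group $SO(10)\otimes U(1)$ in which hypercharge lies partly in the U(1). Huang et al. [5] stayed in four-dimensional SO(10) and split the spinors with sliding singlets. Their Higgs doublets acquire a mass proportional to that of extra vector-like quarks. Unless one tunes, these quarks must be lighter than about $10^7$ GeV in their example.

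In this paper we construct a model in which the embedding works exactly, with every allowed operator included. We then discuss proton decay and fermion masses. In the last part we prove that small representations cannot do the same, which turns the examples of [3,4] into a general statement.

Several of our tools are borrowed. The second spinor pair is that of Barr and Raby [6], and the sliding singlet in the flipped direction appears in [5]. The all-order use of an anomalous U(1) follows [7,8]. A ${\bf 126}+\overline{\bf 126}$, including its coupling to ${\bf 10}\cdot{\bf 45}^2$, was used for a missing partner mechanism in [9,10]. Those models rely on the 50 having no doublet, and they need a **120**. We use a different property of the **126**, and need neither a **120** nor a **210**.

## The Model

The symmetry is $SO(10)\otimes U(1)_A$, with a matter parity under which only $\Psi_i$ and $N_i$ are odd. The superfields and their $U(1)_A$ charges are:

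| Field | SO(10) | Charge | VEV |
|---|---|---|---|
| $\Sigma$ | **45** | 0 | $\sigma X$ |
| $\Theta,\ \bar\Theta$ | ${\bf 16},\ \overline{\bf 16}$ | 63, 13 | $V,\ \bar V$ |
| $\Phi_1,\ \Phi_2,\ Y$ | **1** | 12, 12, 76 | $\phi_1,\ \phi_2,\ y$ |
| $\Theta',\ \bar\Theta'$ | ${\bf 16},\ \overline{\bf 16}$ | −25, −139 | 0 |
| $\Delta$ | **10** | −26 | 0 |
| $\Omega,\ \bar\Omega$ | ${\bf 126},\ \overline{\bf 126}$ | 26, −38 | 0 |
| $Z$ | **1** | −228 | 0 |
| $\Psi_i$ | **16** | $13-12n_i$ | 0 |
| $N_i$ | **1** | −38 | 0 |

Here $i=1,2,3$ and $(n_1,n_2,n_3)=(3,2,0)$. $X$ generates the U(1) of the flipped group, and $V,\bar V$ lie along the $\nu^c$ components.

As in [7,8,9], the $U(1)_A$ anomaly is cancelled by the Green–Schwarz mechanism and there is a constant Fayet–Iliopoulos term $\xi$. The superpotential $W$ is the most general invariant power series, assumed to converge at the vacuum. We neglect non-perturbative breaking of $U(1)_A$ and set the cut-off $M_*=1$.

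Under flipped $SU(5)\otimes U(1)$ we have [11]

$$\begin{aligned}
{\bf 10}&=h(5,-2)+\bar h(\bar 5,2),\\
{\bf 16}&=(10,1)+(\bar 5,-3)+(1,5),\\
{\bf 45}&=(24,0)+(1,0)+(10,-4)+(\overline{10},4),\\
{\bf 126}&=(\bar 5,2)+(\overline{50},2)+(45,-2)+(10,6)+(\overline{15},-6)+(1,10).
\end{aligned}\tag{1}$$

We write $h=(D,h_d)$ and $\bar h=(\bar D,h_u)$. The spinor $\Theta$ contains a colour anti-triplet $\bar T$ in its $(10,1)$ and a doublet $\bar\eta$ in its $(\bar 5,-3)$. Similarly $\bar\Theta$ contains $T$ and $\eta$. Primes denote the components of $\Theta'$ and $\bar\Theta'$. Each of the 5, 45 and 50 in $\Omega+\bar\Omega$ contains one triplet, and the 5 and 45 contain one doublet. We label these states by the SU(5) dimension.

The essential point is that **the 126 contains $(\bar5,2)$ but not $(5,-2)$**. As long as the flipped group is respected, $\Omega$ can therefore couple to $h$ but never to $\bar h$.

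We first identify the operators that matter. Any term contributing to an F-term or a mass has a *core*. This consists of the fluctuating fields, together with the VEVs of $\Theta$ or $\bar\Theta$ needed to conserve $X$. The remaining factors are $\Sigma$, $\Phi_a$, $Y$ and $\bar\Theta\Theta$, with charges 0, 12, 76 and 76. A core of charge $q$ is thus allowed only if

$$-q\in\Gamma=\{12k+76l:\ k,l=0,1,2,\dots\}.\tag{2}$$

Elements of $\Gamma$ congruent to 4 mod 12 are at least 76, and those congruent to 8 mod 12 are at least 152. The following cores are therefore forbidden to all orders:

$$\begin{gathered}
\Delta\Delta\,(-52),\quad \Delta\bar\Omega\,(-64),\quad \bar\Theta\Theta\,(76),\quad \Omega\Omega\,(52),\quad \Delta\Theta\Theta\,(100),\\
\Delta\Theta\Theta'\,(12),\quad \Omega\Theta\Theta\,(152),\quad \Omega\Theta\Theta'\,(64),\quad \Omega\bar\Theta\bar\Theta\,(52),\quad \bar\Omega\Theta\Theta\,(88).
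\end{gathered}\tag{3}$$

The next cores are allowed, but leave no room for a factor $\bar\Theta\Theta$:

$$\Delta\Omega,\ \ \Delta\bar\Theta\bar\Theta,\ \ \bar\Omega\Theta\Theta'\quad(q=0);\qquad \Omega\bar\Omega,\ \ \bar\Theta\Theta',\ \ \bar\Omega\bar\Theta\bar\Theta\quad(q=-12).\tag{4}$$

Their remaining factors are singlets and $\langle\Sigma\rangle$. **The couplings (4) are therefore exactly invariant under the flipped group.**

Consider now the vacuum. Only the F-terms of Standard Model singlets need checking. Among the fields with a VEV, all but $\Sigma$ have positive charge. The part of $W$ built from these fields alone is thus a function $W_\Sigma(\Sigma)$, and the spinor VEVs cannot tilt $\langle\Sigma\rangle$. At $\Sigma=\sigma X$ the gradient of $W_\Sigma$ is proportional to $X$, so $F_\Sigma=0$ is a single equation for $\sigma$.

For example, let $\pm z_k$ be the eigenvalues of $\Sigma$ on the **10**, and take $W_\Sigma\propto\sum_k(z_k^4/4-z_0^2z_k^2/2)$. The point $z_k=z_0$ is stationary, and the Hessian there is a non-zero multiple of the identity on the Cartan subalgebra. Hence the $(24,0)$ and the $(1,0)$ are massive. This solution persists under any small change of $W_\Sigma$.

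The singlets in $\Omega$ and $\bar\Omega$ have no tadpole, by (3). The remaining conditions are, to all orders,

$$\begin{aligned}
F_{\Theta'}&=\bar V\,[\alpha_1\phi_1+\alpha_2\phi_2]=0,\\
F_{\bar\Theta'}&=V\,[\beta_1y+\beta_2V\bar V]=0,\\
F_Z&=P_3(y,V\bar V)+P_{19}(\phi_1,\phi_2)=0.
\end{aligned}\tag{5}$$

Here $P_k$ is homogeneous of degree $k$, and all coefficients depend on $\sigma$. For generic couplings these equations fix, in turn, $\phi_2/\phi_1$, $y/V\bar V$ and $(V\bar V)^3/\phi_1^{19}$ at non-zero values. The D-terms then set $|V|=|\bar V|$ and fix $|\phi_1|$ in terms of $\xi$.

We thus have a supersymmetric vacuum for an open set of couplings. For $\sigma\gg V$ it describes the chain $SO(10)\to SU(5)\otimes U(1)\to$ SM.

We can now write the mass matrices, with an asterisk for entries whose value is irrelevant. For the doublets,

$$\mathcal M_2=\begin{array}{c|ccccc}
 & h_d&\bar\Omega_5&\bar\eta'&\Omega_{45}&\bar\eta\\ \hline
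h_u&0&0&0&0&0\\
\Omega_5&f&\mu_5&0&0&0\\
\eta&*&*&m_1&0&0\\
\bar\Omega_{45}&0&*&*&\mu_{45}&0\\
\eta'&*&*&*&*&m_2
\end{array}\tag{6}$$

All zeros but one follow from (3). The exception is $(h_u,\Omega_{45})$. Its core $\Delta\Omega$ is in the list (4), and $\bar 5\otimes45$ contains no singlet.

For the triplets,

$$\mathcal M_3=\begin{array}{c|cccccc}
 &\bar D&\bar\Omega_{45}&\Omega_5&\bar T'&\Omega_{50}&\bar T\\ \hline
T&t_1&0&0&0&0&0\\
\Omega_{45}&0&\mu_{45}&0&0&0&0\\
D&0&0&f&0&0&0\\
\bar\Omega_5&0&*&\mu_5&t_2&0&0\\
\bar\Omega_{50}&0&*&0&*&\mu_{50}&0\\
T'&*&*&*&*&*&t_3
\end{array}\tag{7}$$

The zeros not covered by (3) follow from the flipped invariance of (4):

- $(\Omega_{45},\bar D)$, $(D,\Omega_{50})$, $(\bar\Omega_5,\Omega_{50})$ and $(\bar\Omega_{50},\Omega_5)$ would join different SU(5) representations.
- $(T,\bar\Omega_{45})$ vanishes because the symmetric product $\overline{10}\otimes\overline{10}=5+50$ contains no 45.
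- $(T,\bar T')$ vanishes because triplet and singlet lie in the same 10. The entry therefore equals $F_{\Theta'}/\bar V=0$.

Both matrices are triangular. To see that their named entries are non-zero, consider the allowed terms

$$\begin{aligned}
W_0={}&W_\Sigma+\bar\Theta(a_1\Phi_1+a_2\Phi_2\Sigma)\Theta'+\bar\Theta'(b_1Y\Sigma+b_2\bar\Theta\Theta)\Theta+b_3(\Theta\Theta)_{\bf 10}(\bar\Theta\bar\Theta')_{\bf 10}\\
&+Z(Y^3-c\,\Phi_1^{19})+g_0\Phi_1\Omega\bar\Omega+g_1\Delta\Omega\Sigma^2+g_2\bar\Omega\Theta\Theta'+g_3\Delta\bar\Theta\bar\Theta .
\end{aligned}\tag{8}$$

The couplings $b_3$ and $g_k$ do not enter (5). Using (5), we find

$$\mu_r\propto g_0\phi_1,\quad m_1=-4a_2\phi_2\sigma,\quad m_2=-4b_1y\sigma+O(b_3),\quad t_1\propto g_3\bar V,\quad t_3\propto b_3V\bar V.\tag{9}$$

Two Clebsch–Gordan coefficients remain to be checked.

First, $f\propto g_1\sigma^2$. Write the operator as $\Omega_{abcde}\Sigma_{ab}\Sigma_{cd}\Delta_e$, and regard $X$ as the Kähler form $J$ of $\mathbb C^5$. The five-form $J\wedge J\wedge h$ is non-zero and transforms as $(5,-2)$. By (1) it lies entirely in the $\overline{\bf 126}$, so it pairs with $\Omega_5$.

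Second, $t_2\propto g_2V$. The symmetric square of the **16** contains $(\bar5,2)$ twice, once in $10\otimes10$ and once in $1\otimes\bar5$. The combination belonging to the **10** involves both, since both give Yukawa couplings. The orthogonal combination, which belongs to the **126**, then involves both as well.

Generically, therefore,

$$\det\mathcal M_3=t_1t_2t_3\,f\,\mu_{45}\,\mu_{50}\neq0,\qquad {\rm rank}\,\mathcal M_2=4 .\tag{10}$$

Exactly one doublet pair is massless. One member is $H_u=h_u$. The other, $H_d$, is the null vector of (6) and has a non-zero $h_d$ component.

We must still exclude other massless states. In each Standard Model channel the determinant is analytic in the couplings, so it suffices to find one choice for which it does not vanish. We take (8) with $g_2=0$. Outside (6) and (7), all of $\Omega+\bar\Omega$ then has the mass $g_0\phi_1$ and mixes with nothing.

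The Goldstone multiplets can be gauged away. They are the $(10,-4)+(\overline{10},4)$ of $\Sigma$, the quark-doublet components of $\Theta$ and $\bar\Theta$, and the fluctuations of $\phi_1$ and $\bar V$. The octet and weak triplet of $\Sigma$ have the mass $m_\Sigma$ of the 24. The other charged states have the matrices

$$\mathcal M_{u^c,\,e^c}=\mp4\sigma\begin{pmatrix}0&a_2\phi_2\\ b_1y&0\end{pmatrix},\qquad
\mathcal M_Q\sim\begin{pmatrix}m_\Sigma&a_2\phi_2\bar V\\ b_1yV&0\end{pmatrix}.\tag{11}$$

The first connects $(\bar\Theta,\bar\Theta')$ to $(\Theta,\Theta')$. The second connects $(\Sigma,\bar\Theta')$ to $(\Sigma,\Theta')$, and we have dropped non-zero numerical factors. Both are non-singular.

In the neutral sector, $\Theta'$, $\bar\Theta'$ and $Z$ pair with $(\phi_2,V,y)$ through the Jacobian $\mathcal J$ of (5). The last three fields have no other mass terms. The determinant is therefore $\pm(\det\mathcal J)^2$ times that of the two massive singlets in $\Sigma$. For (8), $\mathcal J$ is triangular with diagonal $(a_2\sigma\bar V,\ b_2V\bar V,\ 3y^2)$, so these states are massive too. The fields $\nu^c_i$ and $N_i$ become heavy together, as shown below.

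This is our main result. *For generic couplings in an open set, with operators of every dimension included, the model has a flipped supersymmetric vacuum whose massless spectrum is exactly that of the MSSM.* The ranks of the mass matrices do not depend on the Kähler potential, and $W$ is not renormalized, so the result holds throughout perturbation theory.

In ordinary flipped SU(5), any non-R symmetry that allows the two missing partner couplings also allows their product, which is a large $\mu$ term [12]. Here the corresponding product contains $\Omega$, whose VEV vanishes.

## Non-Renormalizable terms, proton decay, and the fermion masses

Let $n$ be the sum of the $n_i$ of the matter fields in an operator. Then $n\le6$ for two matter fields and $n\le12$ for four. The cores $\Psi\Psi\Delta$ and $\Psi\Psi\bar\Omega$ are allowed, with factors $\Phi^n$ and $\Phi^{n+1}$. By (2), the following are forbidden:

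$$\Psi^4,\ \ \Psi\Psi\Omega,\ \ \Psi\Psi\bar\Theta\bar\Theta\ \ (52-12n);\qquad \Psi\Psi\Theta\Theta'\ \ (64-12n);\qquad \Psi\Psi\Theta\Theta\ \ (152-12n).\tag{12}$$

There is thus no contact term $QQQL$ or $u^cu^cd^ce^c$. These operators could still arise from the exchange of a state with the quantum numbers $(3,1)_{-1/3}$, $(3,3)_{-1/3}$ or $(3,1)_{-4/3}$.

Each of the last two occurs only once, with one member of the conjugate pair in $\Omega$ and the other in $\bar\Omega$. Their exchange needs a vertex $\Psi\Psi\Omega$, which is forbidden.

For $(3,1)_{-1/3}$, let $j_r$ and $j_c$ be the matter bilinears coupled to the rows and columns of (7). Integrating out the triplets gives

$$W_{\rm eff}=-j_c^T\,\mathcal M_3^{-1}\,j_r .\tag{13}$$

By (12), $j_c$ has only its first two components, while the first two components of $j_r$ vanish. Since $\mathcal M_3^{-1}$ is lower triangular, $W_{\rm eff}=0$. *The dimension-five proton decay operators vanish identically in the supersymmetric limit, whatever the Yukawa couplings.*

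We turn to the fermion masses. The allowed Yukawa operators include

$$\Phi^{\,n_i+n_j}\,(\Sigma^a\Psi_i)(\Sigma^b\Psi_j)\,\Delta,\qquad a,b\ge0 .\tag{14}$$

They give components with $X$ charges $x$ and $x'$ a coupling $\lambda^{n_i+n_j}p_{ij}(x,x')$, where $\lambda=\phi_1/M_*$. The polynomials $p_{ij}$ are arbitrary, except that $p_{ij}(x,x')=p_{ji}(x',x)$. Up to normalization,

$$Y_u^{ij}=\lambda^{n_i+n_j}p_{ij}(1,-3),\quad Y_d^{ij}=\lambda^{n_i+n_j}p_{ij}(1,1),\quad Y_e^{ij}=\lambda^{n_i+n_j}p_{ij}(-3,5).\tag{15}$$

The Dirac neutrino coupling is $Y_u^T$. The operators $\Psi\Psi\bar\Omega$ add further terms to $Y_d$ and $Y_e$.

Polynomials can take arbitrary values at distinct points. So $Y_u$ and $Y_e$ are arbitrary, and $Y_d$ is an arbitrary symmetric matrix. Choosing $Y_d$ diagonal, we can reproduce any charged fermion masses and any CKM matrix, including its phase. The second **10** of [2] is not needed, and the relation $m_{e_i}=m_{d_i}$ kept there is removed.

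The powers of $\lambda$ in (15) follow from the symmetry, in the manner of Froggatt and Nielsen [13]. For $\lambda\simeq0.22$ they give the pattern $V_{us}\sim\lambda$, $V_{cb}\sim\lambda^2$, $V_{ub}\sim\lambda^3$.

For the neutrinos, the allowed terms $\Phi^{1+n_i}\Psi_i\bar\Theta N_j$ and $YN_iN_j$ give

$$W\supset m_{ij}\,\nu^c_iN_j+\tfrac12(M_N)_{ij}N_iN_j .\tag{16}$$

All six states are heavy when $m$ is invertible. Integrating them out gives the light neutrinos a mass matrix

$$m_\nu=v_u^2\,Y_u^T\,(m^T)^{-1}M_N\,m^{-1}\,Y_u+(\text{terms independent of }M_N).\tag{17}$$

Since $M_N$ is an arbitrary symmetric matrix, any neutrino masses and mixings can be obtained.

## Why small representations are not enough

We now ask whether the **126** could be avoided. Take any Higgs sector made of **1**, **10**, **45**, **54** and equal numbers of **16** and $\overline{\bf 16}$. Impose any Abelian symmetry, continuous or discrete, that commutes with SO(10) and is not an R symmetry.

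Fix a flipped configuration. In it every adjoint VEV is a multiple of $X$, the **54**'s vanish, and the spinor VEVs lie along $\nu^c$. Let $L$ be the linear space of invariant superpotentials, of any degree, that are stationary there. We shall prove:

*If $\det\mathcal M_3\neq0$ for some $W\in L$, then $\det\mathcal M_2$ does not vanish identically on $L$.*

Massless doublets then require a relation among the couplings that the F-term equations do not supply, which is a tuning.

Both matrices have one row for each **10** or $\overline{\bf 16}$, and one column for each **10** or **16**. We normalize them so that they agree for operators invariant under the Georgi–Glashow SU(5) preserved by the spinor VEVs. We call a field *active* if it has a VEV and *inert* otherwise. Active spinors are written $C,\bar C$ and rescaled to unit VEV.

We use two facts.

(a) A product of active fields with equal, non-zero numbers of **16** and $\overline{\bf 16}$ has a scalar contraction with non-zero VEV. It is enough to put all adjoints in one bilinear $\bar C\Sigma\cdots\Sigma C$.

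(b) The product $(KK')_{\bf 10}$ of two **16**'s vanishes in the vacuum. Its linear part is $\langle K\rangle\delta K'+\langle K'\rangle\delta K$, restricted to the anti-triplet and doublet components.

**First case.** Suppose that some product $M$ as in (a) is neutral under the symmetry, and let it contain $C$ and $\bar C$. For any spinor $K$, the vector

$$u_K=(KC)_{\bf 10}(\bar CC)-\tfrac12(CC)_{\bf 10}(\bar CK)\tag{18}$$

vanishes in the vacuum and has linear part $\delta K$. Define $\bar u_{\bar K}$ likewise. Each of the operators

$$u_K\cdot\bar u_{\bar K},\qquad \Delta\cdot u_K,\qquad \Delta\cdot\bar u_{\bar K}$$

vanishes to second order and shifts a single entry of $\mathcal M_2$. The operators $\Delta_a\cdot\Delta_b$ and $\Delta_a^m(\bar C\Gamma_{mn}C)\Delta_b^n$ also vanish to second order. Together they shift the entries $(a,b)$ and $(b,a)$ independently.

If a monomial contributes to an entry of $\mathcal M_3$, its product with $M^4$ is also allowed. By (a), that product can be contracted as the corresponding operator above times a scalar with non-zero VEV. The result lies in $L$. So $\mathcal M_2$ can be made equal to any value taken by $\mathcal M_3$, and the claim follows.

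**Second case.** Suppose there is no such $M$. Then no mass term joins two active spinors, and both matrices have the form $\left(\begin{smallmatrix}A&B\\ B'&0\end{smallmatrix}\right)$, with the inert fields listed first.

The block $A$ comes from monomials quadratic in inert fields. Each row of $B$, and each column of $B'$, comes from its own set of monomials, linear in one inert field. The F-term equations do not relate these sets. The Laplace expansion

$$\det\mathcal M=\sum_{I,J}\pm\det B_I\ \det B'_J\ \det A_{I^cJ^c}\tag{19}$$

runs over sets $I$ of rows of $B$ and $J$ of columns of $B'$. Its terms have different degrees in these independent parameters, so they cannot cancel. It suffices to show that any factor which can be non-zero for triplets can be non-zero for doublets.

Every triplet value of $A$ is also a doublet value. An entry involving a spinor can be shifted freely, because $\Sigma$ is invertible on both the **10** and the **16**. For two **10**'s, a monomial containing spinors allows both contractions used in the first case. A monomial without spinors is flipped-invariant, and exchanging the two **10**'s exchanges its triplet and doublet entries.

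For $B$, let $e_i$ be the unit vector of the column $C_i$. We list the possible rows.

- *Row of a **10**, monomial with exactly two **16**'s.* The flipped invariant $10\cdot10\cdot5$ is unique and symmetric, so the triplet row is a multiple of $e_i+e_j$. The operator $(\Sigma\cdots\Sigma\Delta)\cdot(C_iC_j)_{\bf 10}$ gives this same row for doublets.
- *Row of a **10**, monomial with more **16**'s.* By (a) and (b), the doublet row can be $e_i+e_j$ for any two factors. These vectors span all the $e_i$ that occur.
- *Row of an inert $\bar K$, when some monomial has several **16**'s.* Suppressing spectator factors, $(\bar KC_i)(\bar CC_j)-(i\leftrightarrow j)$ and $(\bar K\bar C)_{\bf 10}(C_iC_j)_{\bf 10}$ lie in $L$ and give the doublet rows $e_i\mp e_j$. The same monomial can cancel the contribution of any other to $F_{\bar K}$. So every $e_i$ occurring in this row is available for doublets.
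- *Row of an inert $\bar K$, when every monomial has one **16**.* The triplet entries are the contributions to $F_{\bar K}$, which sum to zero. The triplet rows are thus spanned by differences $e_i-e_j$. If the two monomials contain $k$ and $l$ adjoints, the contractions $\bar K\Sigma\cdots\Sigma C$ give the doublet row $(-3)^ke_i-(-3)^le_j$.

In every case, the triplet rows lie in the span of vectors $e_i$ or $e_i\pm e_j$. Each such vector has a doublet counterpart with the same support that is congruent to it mod 4, because $-3\equiv1$.

If $\det B_I\ne0$ for triplets, multilinearity lets us pick one such vector for each row so that the determinant remains non-zero. Regard these vectors as the edges and half-edges of a graph on the columns. Each connected component gives a square block. Expanding along the leaves reduces it to one half-edge or one cycle, so its determinant is $\pm1$ or $\pm2$. The doublet block has the same determinant mod 4, and is therefore non-singular.

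The same argument applies to $B'$, and the proof is complete.

## Discussion

The flipped missing partner mechanism can be embedded in four-dimensional SO(10). With ordinary Abelian symmetries, it requires a representation larger than the **54**, and one ${\bf 126}+\overline{\bf 126}$ without a VEV is enough. We have not settled the case of the **120**, the only representation in between.

The total Dynkin index of our Higgs sector is 87. It is 159 in the smaller all-order missing partner model of [9], and 107 in the smallest model of [10]. Missing-VEV models such as [8] are smaller still, but do not pass through flipped SU(5), and that of [8] keeps dimension-five proton decay. Higgsino exchange has also been eliminated by other means in [14].

The remaining remarks are order-of-magnitude estimates and are not part of the results proved above.

For $\lambda=0.22$ and $M_*=2.4\times10^{18}$ GeV, eq. (5) gives $V\sim\lambda^{19/6}M_*\simeq2\times10^{16}$ GeV. The states in (11), combined with the corresponding gauge multiplets, act at one loop like a complete Georgi–Glashow $10+\overline{10}$. A similar cancellation was noted in [8].

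The unification conditions then reduce to those of minimal SU(5) [15]. They require $(\sigma^2m_\Sigma)^{1/3}\sim2\times10^{16}$ GeV and an effective triplet mass near $10^{15}$ GeV. From (6) and (7), the latter is

$$\frac{t_1t_2t_3f}{\mu_5m_1m_2}\sim\frac{V^2\sigma}{\phi_1^2}\sim10^{-3}\,\sigma .\tag{20}$$

Both conditions are roughly met for $\sigma\sim4\times10^{17}$ GeV and $m_\Sigma\sim5\times10^{13}$ GeV. This needs an overall coefficient of order $10^{-3}$ in $W_\Sigma$. The atmospheric neutrino mass needs the coupling behind $m$ in (16) to be about 0.1.

The model has limitations. Above the mass of $\Omega$ the one-loop coefficient of the gauge beta function is 69, so this mass must lie within a factor of about three of the cut-off. The symmetry explains the hierarchy between generations. It does not explain the differences between the up, down and lepton hierarchies, or the large lepton mixing, which must be put into the coefficients. Finally, $\mu=0$ in the supersymmetric limit. Soft terms shift $\Theta'$ and tilt $\Sigma$, which should generate $\mu$ as in [8,16], but we have not carried out that calculation.
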